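\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Diff}{{\mathbb D}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf HAMILTON PATHS SEPARATED BY A HEXAGON}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M(n,\ell)$ be the largest number of Hamiltonian paths in $K_n$ any two of which have a cycle of length $\ell$ in their union. For fixed even $\ell$, the asymptotics of $\log M(n,\ell)$ has been known only for $\ell=4$. We settle the next case by proving that $M(n,6)=n^{n/2+o(n)}$, improving both the lower bound $n^{n/3-o(n)}$ and the upper bound $n^{2n/3+o(n)}$. Our construction raises the lower bound for $M(n,2k)$ from $n^{n/k-o(n)}$ to $n^{n/2-o(n)}$ for every odd $k\geq3$, and a variant improves it for every even $k\geq4$. We also show that $M(n,8)\leq n^{n/2+o(n)}$. Finally, we determine the exponent for every $k$ when any cycle of length at most $2k$ is accepted. The answer explains why graphs of large girth cannot give the right bound for the hexagon.
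\end{abstract}

\section{Introduction}

The study of Hamiltonian paths that differ by a cycle goes back to K\"orner, Messuti and Simonyi \cite{KMS}, who arrived at it from Shannon capacity. They dealt mainly with infinite sets of cycle lengths, and relied on two ideas. To construct a large family, one ties the vertices into rigid blocks and permutes the blocks. To bound a family from above, one uses the fact that two paths with the same two--colouring have no odd cycle in their union. Kov\'acs and Solt\'esz \cite{KS} showed that the resulting bound is attained even if the cycle has to be a triangle.

The problem of a single even length is not treated in \cite{KMS}. It was taken up by Cohen, Fachini and K\"orner \cite{CFK} for length $4$, where Harcos and Solt\'esz \cite{HS} later found the answer $n^{n/2+o(n)}$. Solt\'esz \cite{So} considered an arbitrary length $2k$. Here the lower bound has remained $n^{n/k-o(n)}$, obtained by permuting subpaths between fixed vertices. The upper bounds of \cite{So}, \cite{HS} and of Byrne and Tait \cite{BT} come from dense graphs without short cycles. For the hexagon, generalized quadrangles give $n^{2n/3+o(n)}$, and for the octagon the bound in \cite{BT} is $n^{4n/5+o(n)}$.

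We will see that for the hexagon neither bound is the truth. Both ideas of \cite{KMS} can be carried further. A block need not be a subpath: two vertices kept at a prescribed distance will do, and such blocks can be interlaced. On the other side, a single two--colouring is replaced by a bounded number of them, chosen so that every short cycle to be excluded violates one.

The upper bound leads to a question about unions of two triangle factors. Its closest relative is K\"orner's conjecture on reversing permutations, which concerns $4$--cycles in the union of two perfect matchings and was recently proved by Lindzey \cite{L} with characters of the symmetric group. Our argument is probabilistic, and belongs to the line of work on spread families started by Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. For even cycles longer than the hexagon we obtain new bounds, but do not determine the exponent.

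\section{Paths and interlaced blocks}

As in \cite{KMS}, let $M(n,\Diff)$ be the largest size of a family of Hamiltonian paths in $K_n$ such that the union of any two contains a cycle, not necessarily induced, with length in $\Diff$. We write $M(n,\ell)$ if $\Diff=\{\ell\}$. Appending a new vertex to every path shows that $M(n,\Diff)$ is nondecreasing in $n$. Cycle lengths are fixed throughout, and logarithms are natural.

\begin{theorem}\label{low}
For every odd $k\geq3$,
$$M(n,2k)\geq\Big(\Big\lfloor\frac{n-k}{2k}\Big\rfloor!\Big)^{k}=n^{n/2}e^{-O(n)}.$$
\end{theorem}

\begin{proof}
Put $m=k\lfloor (n-k)/(2k)\rfloor$ and choose disjoint pairs of vertices $(u_i,v_i)$, $1\leq i\leq m$. Let $\pi$ be a permutation of $[m]$ preserving residues modulo $k$. We form a path by placing $u_{\pi(i)}$ in position $2i$ and $v_{\pi(i)}$ in position $2i+k$. These positions are distinct because $k$ is odd. The other positions are filled in the same way for every $\pi$. Note that the position of a vertex modulo $2k$ does not depend on $\pi$.

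Let $r_1,\dots,r_n$ and $b_1,\dots,b_n$ come from two different permutations, let $i$ be the first place where the permutations differ, and put $p=2i$. The paths agree in all positions below $p$ and in all odd positions below $p+k$. In particular,
$$b_{p-1}=r_{p-1},\qquad b_{p+1}=r_{p+1},\qquad b_{p+k-2}=r_{p+k-2}.$$
The pair $(b_p,b_{p+k})$ occurs in the first path as $(r_q,r_{q+k})$ for some $q\geq p+2k$ with $q\equiv p\pmod{2k}$. Put $w=b_{p+k-1}$. There are two cases.
\begin{enumerate}
\item If $w=r_{q+k-1}$, the union contains the $2k$--cycle
\begin{equation}\label{first}
(r_{p-1},r_p,\dots,r_{p+k-2},\,r_{q+k-1},r_{q+k-2},\dots,r_q).
\end{equation}
\item If $w\neq r_{q+k-1}$, the union contains the closed walk
$$(r_{p+1},\dots,r_{p+k-2},\,w,\,r_{q+k},r_{q+k-1},\dots,r_q)$$
of length $(k-2)+1+(k+1)=2k$. Among the indices listed, only $q+k-1$ is congruent to $p+k-1$ modulo $2k$. Hence $w$ differs from all the other vertices, and the walk is a cycle.\qedhere
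\end{enumerate}
\end{proof}

For even $k$ the pairs cannot be interlaced in this manner, but a few fixed vertices remove the difficulty.

\begin{prop}\label{even}
For every $k\geq3$,
$$M(n,2k)\geq\Big(\Big\lfloor\frac{n}{2k-2}\Big\rfloor!\Big)^{k-2}=n^{\left(\frac12-\frac1{2k-2}\right)n}e^{-O(n)}.$$
\end{prop}

\begin{proof}
Number the positions from $0$ and divide them into periods of length $2k-2$. In each full period, pair position $j$ with position $j+k-1$ whenever $j$ has one of the residues $1,\dots,k-2$. Start from any path and, separately for each residue, permute the ordered pairs of vertices occupying these pairs of positions. All other vertices stay in place.

Let $p$ be the first position where two such paths $(r_j)$ and $(b_j)$ differ. They agree at $p-1$, and also at $p+k-2$, a position which is either fixed or paired with $p-1$. Moreover, $(b_p,b_{p+k-1})=(r_q,r_{q+k-1})$ for some $q\geq p+2k-2$. Thus the union contains the cycle (\ref{first}).
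\end{proof}

\section{Matchings and colourings}

We now prepare the upper bound. A random subset $X$ of a finite set is \emph{$\kappa$--spread} if $\Pr(S\subseteq X)\leq\kappa^{|S|}$ for every set $S$. A \emph{value} of $X$ is an outcome of positive probability. Graphs are identified with their edge sets.

Fix $0<\varepsilon\leq1/2$ and set
$$\eta=\frac{\varepsilon}{48},\qquad I=\Big\lceil\frac5\eta\Big\rceil+1,\qquad \theta=\frac{\varepsilon}{2I},\qquad t=\Big\lceil\frac4\theta\Big\rceil,\qquad \beta=t^{-3}.$$
In the next three lemmas all matchings have at most $s$ edges, $s\geq1$, and lie on a set $V$ of at most $N$ vertices. We assume that $N$ is large in terms of the constants. All estimates are uniform in $s$ and in the distributions of the matchings. The \emph{sum} of several matchings is their union as a multigraph, each edge labelled with its matching. Two parallel edges form a cycle of length $2$.

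\begin{lemma}\label{mean}
Let $X_1,\dots,X_t$ be independent $N^{-16\eta}$--spread matchings and let $2\leq\ell\leq\log N$. The expected number of $\ell$--cycles in their sum is at most $st^\ell N^{-4\eta}$.
\end{lemma}

\begin{proof}
A cycle is determined by an oriented first edge and the sequence $i_1,\dots,i_\ell$ of its labels, in which consecutive terms differ. So there are never more than $2st^\ell$ cycles. Call a set $h$ of at most $\ell$ edges \emph{rare} for $X_i$ if $\Pr(h\subseteq X_i)<N^{-4\ell}$. The probability that some $X_i$ contains a set rare for it is at most $tN^{-2\ell}$, and the contribution of this event is negligible.

For $h$ not rare, call $e\notin h$ \emph{heavy} if $\Pr(e\in X_i\mid h\subseteq X_i)>N^{-8\eta}$, and \emph{light} otherwise. Let $H$ be the set of heavy edges and let $x$ be the sum of their conditional probabilities, so that $|H|\leq xN^{8\eta}$. If $x\geq2$ and $j=\lceil x/2\rceil$, then $|X_i\cap H|\geq j$ has conditional probability at least $1/N$. Therefore
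$$N^{-4\ell-1}\leq\binom{|H|}{j}N^{-16\eta j}\leq(2eN^{-8\eta})^j,$$
and we conclude that $x=O(\ell)$.

Fix the labels and the oriented first edge, and condition on its presence in $X_{i_1}$. At step $a=2,\dots,\ell$, reveal the edge of $X_{i_a}$ at the current vertex. Stop if there is none, if it leads to a visited vertex, or if a rare set has been revealed. While the walk continues, the matchings remain independent, each conditioned only on containing its revealed edges. Call a step heavy or light according to its edge and the edges revealed before it from the same matching.

Step $2$ is light, as nothing was known about $X_{i_2}$. Hence, if an $\ell$--cycle is formed, either the closing step is light or a light step $a\geq2$ is followed by a heavy one. The former has probability at most $N^{-8\eta}$. As for the latter, step $a$ does not affect the conditional distribution of $X_{i_{a+1}}$, and it reaches any given vertex by a light edge with probability at most $N^{-8\eta}$. Summing over that vertex gives at most $2xN^{-8\eta}$. The total is $O(\ell^2N^{-8\eta})$. It remains to sum over the labels and over the oriented first edges, whose probabilities add up to at most $2s$.
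\end{proof}

\begin{lemma}\label{moment}
Let $X_1,\dots,X_t$ be independent $N^{-\varepsilon}$--spread matchings, and let $W=\sum_C\beta^{|C|}$, where $C$ runs over the cycles in their sum. For every constant $K>0$,
$$\log\E\,e^{KW}\leq 2KsN^{-\eta}+o(1).$$
\end{lemma}

\begin{proof}
Call $\ell$ short if $t^\ell\leq N^\eta$. For short $\ell$ let $Y_\ell$ be the largest number of vertex--disjoint $\ell$--cycles in the sum. We first show that for every integer $y\geq sN^{-\eta}$,
\begin{equation}\label{tail}
\Pr(Y_\ell\geq y)\leq N^{-3\eta^2y/\ell}.
\end{equation}
Denote the event by $\mathcal E$, put $a=\eta/(4\ell)$, and suppose that (\ref{tail}) fails, that is, $\Pr(\mathcal E)>N^{-a\varepsilon y/4}$.

A \emph{box} is an event $R=\{X_1\in R_1,\dots,X_t\in R_t\}$ of positive probability, together with edge sets $S_i$ such that all members of $R_i$ contain $S_i$. Write $|S|=\sum_i|S_i|$ and choose a box maximizing
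$$\Pr(\mathcal E\mid R)\,\big(\Pr(R)N^{\varepsilon|S|/2}\big)^a.$$
The maximum is at least $\Pr(\mathcal E)$, while $\Pr(R)\leq N^{-\varepsilon|S|}$. Hence $|S|<y/2$. If a box $R'\subseteq R$ has $\Pr(R'\mid R)=\rho$ and prescribes $j$ further edges, maximality gives
\begin{equation}\label{box}
\Pr(R'\mid\mathcal E\cap R)\leq\rho^{1-a}N^{-a\varepsilon j/2}.
\end{equation}

Take $j\geq1$ edges outside $S_i$, and suppose that given $R$ they all lie in $X_i$ with probability $\rho>0$. Apply (\ref{box}) to this part of $R$, and with no further edges to the rest of $R$. We get
$$1\leq\rho^{1-a}N^{-a\varepsilon j/2}+(1-\rho)^{1-a}\leq\rho^{1-a}N^{-a\varepsilon j/2}+1-(1-a)\rho.$$
Thus $\rho\leq(1-a)^{-1/a}N^{-\varepsilon j/2}\leq4N^{-\varepsilon j/2}\leq N^{-16\eta j}$. So, given $R$, Lemma \ref{mean} applies to the matchings $X_i\setminus S_i$.

For a labelled $\ell$--cycle $C$ using no prescribed edge, let $\rho_C$ be the probability of its presence given $R$. On $\mathcal E\cap R$ more than $y/2$ such cycles are present. We use (\ref{box}) once more, and treat the terms with $\rho_C<N^{-4\ell}$ separately:
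$$\frac y2<\sum_C\rho_C^{1-a}\leq N^\eta\sum_C\rho_C+(tN)^\ell N^{-3\ell}\leq sN^{-2\eta}+N^{-2}.$$
This contradicts $y\geq sN^{-\eta}$ and proves (\ref{tail}).

It follows that
$$\E\,e^{KY_\ell/\ell}\leq e^{KsN^{-\eta}}+\sum_{y\geq1}e^{(K-3\eta^2\log N)y/\ell}\leq e^{KsN^{-\eta}}+O\Big(\frac{\ell}{\log N}\Big).$$
Every $\ell$--cycle meets a largest disjoint collection, so there are at most $\ell Y_\ell t^\ell$ of them. They contribute at most $2^{-\ell}Y_\ell/\ell$ to $W$. The lengths that are not short contribute at most $2s\sum_{t^\ell>N^\eta}t^{-2\ell}\leq sN^{-\eta}$ in all. Since $\sum_{\ell\geq2}2^{-\ell}<1$, the convexity of the exponential function yields
$\E\,e^{KW}\leq e^{KsN^{-\eta}}\big(e^{KsN^{-\eta}}+o(1)\big)$.
\end{proof}

Let $\Gamma$ be a finite set not depending on $N$, and let $A$ be a $\beta$--spread subset of $\Gamma$. A \emph{colouring} is a map $c:V\times\Gamma\to\{-1,1\}$, that is, one bipartition of $V$ for every $\gamma\in\Gamma$. It \emph{accepts} the edge $uv$ if $c(u,\gamma)=c(v,\gamma)$ for all $\gamma$ in some value of $A$.

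We want a random colouring to accept most edges of a matching and leave the others spread. Such shrinking in rounds is the scheme of \cite{ALWZ}, and its analysis by planting appears in \cite{MNSZ}. We also borrow the density--restoring partition of G\"o\"os, Pitassi and Watson \cite{GPW} and a coupling of Marton \cite{Ma}.

\begin{lemma}\label{round}
Let $X$ be a $\kappa$--spread matching, where $1/N\leq\kappa\leq N^{-\varepsilon}$. All but a fraction $o(1)$ of the colourings $c$ have the following property.
\begin{enumerate}
\item If $s\leq N^{\eta/2}$, then $c$ accepts every edge of some value of $X$.
\item If $s>N^{\eta/2}$, then there is a $4\kappa N^\theta$--spread matching each value of which is a value of $X$ with at most $sN^{-\eta/5}$ edges not accepted by $c$.
\end{enumerate}
Consequently, if $X$ is $N^{-2\varepsilon}$--spread and $c_1,\dots,c_I$ are independent uniform colourings, then with probability $1-o(1)$ some value of $X$ has each of its edges accepted by some $c_i$.
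\end{lemma}

\begin{proof}
Given $X$, take independent copies $A_e$ of $A$ for $e\in X$. Choose $c'$ uniformly subject to $c'(u,\gamma)=c'(v,\gamma)$ for all $e=uv\in X$ and $\gamma\in A_e$. Then $c'$ accepts every edge of $X$. Given $X$, its density with respect to the uniform distribution is
$$w_X(c)=\E_{(A_e)}\prod_{e=uv\in X}\ \prod_{\gamma\in A_e}\big(1+c(u,\gamma)c(v,\gamma)\big).$$
Let $X_1,\dots,X_t$ be independent copies of $X$. Expand $\prod_iw_{X_i}(c)$ and average over a uniform $c$. A term survives only if, for every $\gamma$, its labelled edges form a graph $F$ with all degrees even. Such a graph is an edge--disjoint union of cycles. As $A$ is $\beta$--spread,
$$\E_c\prod_{i=1}^tw_{X_i}(c)\leq\Big(\sum_F\beta^{|F|}\Big)^{|\Gamma|}\leq\prod_C\big(1+\beta^{|C|}\big)^{|\Gamma|}\leq e^{|\Gamma|W}.$$
Lemma \ref{moment} gives $\E\,e^{t|\Gamma|W}\leq e^y$ with $0\leq y=O(sN^{-\eta})+o(1)$.

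For an edge set $S$ with $\mu(S)=\Pr(S\subseteq X)>0$, put $f_S=\E(w_X\mid S\subseteq X)$. Thus $f=f_\emptyset$ is the density of $c'$. Conditioning on $S\subseteq X_i$ for all $i$, an event of probability $\mu(S)^t$, we obtain from Jensen's inequality
\begin{equation}\label{power}
\E_cf_S^t\leq\big(\mu(S)^{-t}\,\E\,e^{t|\Gamma|W}\big)^{1/t}\leq\frac{e^y}{\mu(S)}.
\end{equation}
In particular $\E_cf^2\leq e^y$. In the first case $y=o(1)$, so $f(c)>0$ for almost all $c$ by Chebyshev's inequality. This is the assertion.

In the second case put $z=sN^{-\eta/2}$ and $L=N^\theta$. Then $z>1$ and $y\leq z$. Given $c'$, we partition the possible values of $X$ into classes. As long as values remain, choose an inclusion--maximal $S$ such that those containing $S$ carry at least a fraction $(\kappa L)^{|S|}$ of the remaining conditional probability. Remove these values as one class, with \emph{kernel} $S$. Let $P\subseteq X$ be the kernel of the class of $X$. By maximality, $X\setminus P$ is $\kappa L$--spread given $c'$ and the class.

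We claim that $P$ is usually small. With probability at least $1-2/N$, we have $f(c')\geq1/N$ and the class of $X$ is removed while the remaining probability is at least $1/N$. In this event $S=P$ satisfies, with $j=|S|$,
$$f(c')\geq\frac1N\qquad\mbox{and}\qquad\frac{\mu(S)f_S(c')}{f(c')}=\Pr(S\subseteq X\mid c')\geq\frac{(\kappa L)^j}{N}.$$
For a fixed $S$, Markov's inequality for the $t$th power and (\ref{power}) bound the probability of these two inequalities by
$$\frac{N^{2t}\mu(S)^t\,\E_cf_S^t}{(\kappa L)^{jt}}\leq N^{2t}e^y\kappa^{-j}L^{-jt}\leq N^{2t+z-3j}.$$
There are at most $N^{2j}$ sets of $j$ edges. Hence $|P|\leq z+2t+1$ with probability $1-O(1/N)$. Since $P$ always is one of at most $N^N$ matchings, its entropy is $H(P)=O(z\log N)$. Let $D$ be the relative entropy of $c'$ given $P$ with respect to the uniform distribution, averaged over $P$. It is the relative entropy of $c'$ plus the mutual information of $c'$ and $P$, so
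$$D\leq\log\E_cf^2+H(P)=O(z\log N).$$

Next we turn $c'$ into a uniform colouring. Order $V\times\Gamma$. For each of its elements $x$, let $p_x$ be the conditional probability of the sign actually taken by $c'(x)$, given $P$ and the earlier signs of $c'$. Using a fresh coin, reverse this sign with probability $\delta_x=\max\{0,1-1/(2p_x)\}$. Call the result $c$. Given $P$, the earlier signs and the earlier coins, $c(x)$ is uniform. Thus $c$ is uniform and independent of $P$. Moreover, given $c'$ and the class, $X$ is independent of $c$. As $P$ is $\kappa$--spread, we have for every $S$
\begin{equation}\label{kept}
\Pr(S\subseteq X\mid c)\leq\sum_{S'\subseteq S}\kappa^{|S'|}(\kappa L)^{|S\setminus S'|}\leq(2\kappa L)^{|S|}.
\end{equation}

Since $\delta_x\leq|2p_x-1|$, Pinsker's inequality and the chain rule give $\E\sum_x\delta_x^2\leq2D$. At most $2s|\Gamma|$ signs belong to vertices covered by $X$. By the Cauchy--Schwarz inequality, the expected number of reversed signs among them is at most
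$$\sqrt{4s|\Gamma|D}=O\big(sN^{-\eta/4}\sqrt{\log N}\big).$$
An edge of $X$ with no reversed sign at its ends is accepted by $c$. So, for all but a fraction $o(1)$ of the colourings $c$, the event that at most $sN^{-\eta/5}$ edges are not accepted has conditional probability at least $1/2$. Conditioning on it at most doubles (\ref{kept}), which proves the second assertion.

For the last statement, start with $s=N$ and apply the second assertion to $c_1,c_2,\dots$ in turn, each time replacing the matching by its edges not yet accepted. After at most $I-1$ rounds we have $s\leq N^{\eta/2}$, and the first assertion applies to the next colouring. Throughout, $\kappa\leq N^{-2\varepsilon}(4N^\theta)^I\leq N^{-\varepsilon}$.
\end{proof}

The edges of a short cycle will have to respect a common bipartition. This is compatible with $A$ being spread. For two sets the phenomenon is familiar from the examples in \cite{ALWZ}.

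\begin{lemma}\label{meet}
For every integer $g\geq1$ there is a $\beta$--spread subset $A_0$ of a finite set $\Gamma_0$ such that any $g$ values of $A_0$ have a common element.
\end{lemma}

\begin{proof}
Put $\beta'=\beta/g$. By induction on $j$, we construct $j$ random $\beta'$--spread subsets of a ground set such that any values of them, one of each, have a common element. For $j=0$ take a one--point ground set. Given such sets on $\Gamma$, pass to $[b]\times\Gamma$ with $b\geq(\beta')^{-|\Gamma|}$. Replace each old set by the union of independent copies of it, one in each fibre $\{x\}\times\Gamma$. As the new set take a uniformly chosen fibre; it is $\beta'$--spread by the choice of $b$. The sets meet in that fibre.

Finally, let $A_0$ be the union of the $g$ sets so obtained, chosen independently. It is $g\beta'$--spread and has the required property.
\end{proof}

An \emph{alternating closed walk} of two graphs $R$ and $B$ is a cyclic sequence $v_1,\dots,v_\ell$ of even length $\ell\geq2$ with $v_av_{a+1}\in R$ for odd $a$ and $v_av_{a+1}\in B$ for even $a$. For $\ell=2$ this is just a common edge.

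\begin{prop}\label{walk}
Fix $\delta>0$ and $g\geq2$, and let $m$ be large. Every $m^{-\delta}$--spread graph of maximum degree at most $2$, on a set of at most $m$ vertices, has two values with no alternating closed walk of length at most $g$.
\end{prop}

\begin{proof}
Decompose every value $G$ into three matchings $G^1,G^2,G^3$. A \emph{scheme} is a sequence $(j_1,\dots,j_\ell)\in[3]^\ell$ of even length $2\leq\ell\leq g$. For each scheme take new copies $V_1,\dots,V_\ell$ of the vertex set, indexed modulo $\ell$ by $1,\dots,\ell$. Let $V$ be the union of all the copies.

The \emph{red lift} of $G$ joins $u\in V_a$ to $v\in V_{a+1}$ whenever $uv\in G^{j_a}$, for every scheme and every odd $a$. The \emph{blue lift} does the same for even $a$. Both are matchings. For a constant $C=C(g)\geq1$ we have $|V|\leq N=Cm$, and every edge of $G$ has at most $C$ copies in a lift. So both lifts are $m^{-\delta/C}$--spread, and hence $N^{-2\varepsilon}$--spread with $\varepsilon=\min\{1/2,\delta/(4C)\}$.

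Take $A_0$ and $\Gamma_0$ from Lemma \ref{meet}. Put $\Gamma=[I]^{g-1}\times\Gamma_0$, and let $A$ consist of independent copies of $A_0$ in the $I^{g-1}$ copies of $\Gamma_0$. Choose a uniformly random map
$$\chi:V\times[I]^g\times\Gamma_0\to\{-1,1\}.$$
For $i\in[I]$ define the $i$th \emph{red colouring} of $V\times\Gamma$ as follows. At $v\in V_a$, let $a'$ be the odd one of the indices $a-1$ and $a$, and take the signs $\chi(v,p,\gamma)$ with $p_{a'}=i$. Here $p$ is identified with an element of $[I]^{g-1}$ by deleting coordinate $a'$. The \emph{blue colourings} are defined using the even one of the two indices, and in addition all their signs on the sets $V_1$ are reversed.

The red colourings are independent and uniform, and so are the blue ones. By Lemma \ref{round}, for some $\chi$ there are values $R$ and $B$ such that each edge of the red lift of $R$ is accepted by a red colouring, and each edge of the blue lift of $B$ by a blue one.

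An alternating closed walk of $R$ and $B$ of length $\ell\leq g$ determines a scheme, and lifts to vertices $v_a\in V_a$. Let $p_a$ be the number of a colouring accepting $v_av_{a+1}$, and extend $(p_1,\dots,p_\ell)$ to $p\in[I]^g$. Each of the $\ell$ edges supplies a value of $A_0$ in the copy of $\Gamma_0$ indexed by $p$. If $\gamma$ is a common element of these values, then
$$\chi(v_1,p,\gamma)=\chi(v_2,p,\gamma)=\dots=\chi(v_\ell,p,\gamma)=-\chi(v_1,p,\gamma),$$
which is impossible.
\end{proof}

\section{Triangles and hexagons}

A \emph{triangle factor} is a spanning union of vertex--disjoint triangles.

\begin{lemma}\label{tri}
Fix $g\geq5$. Let $\mathcal F$ be a family of triangle factors on $m$ vertices such that the union of any two contains a cycle of length between $5$ and $g$. Then $|\mathcal F|\leq m^{o(m)}$.
\end{lemma}

\begin{proof}
Suppose that $|\mathcal F|>m^{\delta m}$ for a fixed $\delta>0$ and large $m$. Write $\mathcal F_S$ for the set of members containing $S$, and choose an inclusion--maximal $S$ with $|\mathcal F_S|\geq m^{-\delta|S|}|\mathcal F|$. Since $|S|\leq m$, we have $|\mathcal F_S|>1$. By maximality, $T\setminus S$ is $m^{-\delta}$--spread for a uniform $T\in\mathcal F_S$, and $S$ contains every edge common to all these $T$. Hence the components of $S$ are single vertices, edges and triangles.

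Let $\overline T$ be the graph on the components of $S$ in which two components are adjacent if they lie in the same triangle of $T$. It has maximum degree at most $2$. It is $m^{-\delta}$--spread, because two components are adjacent exactly when one fixed pair of vertices between them is an edge of $T$. By Proposition \ref{walk}, there are $T,T'\in\mathcal F_S$ such that $\overline T$ and $\overline{T'}$ have no alternating closed walk of length at most $g$. They are distinct, since $\overline T$ has an edge.

Consider the bipartite multigraph whose nodes are the triangles of $T$ on one side and those of $T'$ on the other. Each component of $S$ is an edge, joining the two triangles that contain it. A cycle in this multigraph gives an alternating closed walk of the same length, so its girth exceeds $g$.

Let $C$ be a cycle of length at most $g$ in $T\cup T'$. The components met by $C$ are the edges of a connected subgraph of the multigraph, which must be a tree. If $\{v\}$ is a one--vertex component on $C$, the other edges of the tree are still connected, as $C-v$ is a path. So $\{v\}$ is a pendant edge. Thus every non--pendant edge is a component with at least two vertices, and no two of them share a node. The non--pendant edges of a tree are connected, hence there is at most one.

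It follows that the vertices of $C$ lie in a single triangle, or in two triangles with at least two common vertices. So $C$ has length at most $4$, contrary to our assumption on $\mathcal F$.
\end{proof}

\begin{theorem}\label{six}
$$M(n,6)=n^{n/2+o(n)}.$$
\end{theorem}

\begin{proof}
The lower bound is the case $k=3$ of Theorem \ref{low}. For the upper bound we may assume that $8$ divides $n$. Orient every path of the family, and call the vertices in positions divisible by $4$ its \emph{connectors}. The \emph{type} of a path records the position of each vertex modulo $8$, as well as the predecessor and the successor, if any, of each connector. There are at most $8^nn^{n/2}$ types. We show that only $n^{o(n)}$ paths of the family can have the same type.

Consider a hexagon in the union of two paths of one type. Along each edge the residue changes by $\pm1$. The sum of these changes is divisible by $8$, and so is zero. Thus the vertices of the hexagon can be given integer \emph{heights}, congruent to their positions modulo $8$, with neighbours differing by $1$.

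Suppose that the hexagon passes through a connector, of height $h$. This vertex has at most two neighbours in the union, so the hexagon goes through it from height $h-1$ to height $h+1$. It has to come back through another connector of height $h$. The two connectors and their neighbours are already six different vertices. But the two of height $h+1$ are not adjacent, so these vertices do not form a hexagon. Hence the hexagon avoids the connectors.

Deleting the connectors from a path leaves $n/4$ paths of three vertices each. Complete them to triangles. The paths of one type then yield triangle factors on the same $3n/4$ vertices, any two of which have a hexagon in their union. In particular these factors are distinct, and Lemma \ref{tri} completes the proof.
\end{proof}

The same lemma applies to the octagon, although here a gap remains.

\begin{prop}
$$n^{n/3-o(n)}\leq M(n,8)\leq n^{n/2+o(n)}.$$
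\end{prop}

\begin{proof}
The lower bound comes from Proposition \ref{even}. Let $10$ divide $n$. Now the type of an oriented path records the positions modulo $10$ and the set of \emph{fixed} edges $d_j$, where $d_j$ joins positions $2j-1$ and $2j$. There are at most $10^nn^{n/2}$ types. The type determines the class $j\bmod 5$ of each fixed edge.

Regard the fixed edges as vertices, and read $j$ modulo $n/2$. For every $i$ modulo $5$, the triangles $\{d_{j-1},d_j,d_{j+1}\}$ with $j\equiv i$ form a triangle factor on three consecutive classes. Placing these five factors on disjoint copies of their vertex sets, we associate with each path one triangle factor on $3n/2$ vertices.

An octagon in the union of two paths of one type has heights as before. Its edges fall into layers between consecutive heights. Every layer has even size, and layers of fixed edges alternate with layers of other edges. If there are no fixed edges, there is a single layer, and the octagon gives an $8$--cycle in the union of the two triangle factors. Otherwise, a layer of fixed edges has at least as many edges in each of its two neighbouring layers. The only possible sizes are then $4,2,2$ and $2,2,4$. Contracting the two fixed edges gives a hexagon on three consecutive classes. In both cases the condition of Lemma \ref{tri} holds with $g=8$, so each type contains at most $n^{o(n)}$ paths of the family.
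\end{proof}

\section{Related problems}

An upper bound obtained by counting the Hamiltonian paths in a graph of girth greater than $2k$ remains valid if all cycles of length at most $2k$ are accepted. For this weaker requirement we can find the exponent for every $k$.

\begin{prop}\label{girth}
For every $k\geq2$,
$$M(n,\{3,\dots,2k\})=n^{(1-1/k)n+o(n)}.$$
\end{prop}

\begin{proof}
Starting from any path, keep in place the last vertex and those in positions congruent to $1$ modulo $k$. Permute the others within their residue classes. This gives $n^{(1-1/k)n}e^{-O(n)}$ paths. If two of them differ in some position, the nearest positions on either side where they agree are at most $k$ apart. The two subpaths between these positions are internally disjoint, because the inner positions have different residues. They form a cycle of length at most $2k$.

For the upper bound let $3k$ divide $n$, and cut each oriented path into consecutive blocks of $k$ vertices. Its type records the positions modulo $3k$ and all edges inside the blocks. There are at most $(3k)^nn^{(1-1/k)n}$ types. A cycle of length at most $2k$ in the union of two paths of one type again has heights. If it used an edge of a block, it would traverse that block and return through another one of the same heights. These two blocks have $2k$ vertices and do not form a cycle.

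Hence the cycle lies in the union of the two matchings formed by the edges between blocks. It is therefore alternating, and uses no common edge of the two. If a type contained more than $n^{\delta n}$ paths, we could pass to a maximal $S$ as in Lemma \ref{tri} and delete it from the matchings containing it. The result would be $n^{-\delta}$--spread, contradicting Proposition \ref{walk}.
\end{proof}

For $k=3$ the exponent is $2/3$. Thus the bound of \cite{BT} has the right exponent when both quadrilaterals and hexagons are accepted, even though each of the two lengths alone gives only $1/2$.

For longer even cycles the problem remains open. In view of Theorem \ref{low}, it is natural to ask whether $M(n,2k)=n^{n/2+o(n)}$ holds for every odd $k\geq3$, and whether the exponent is smaller for even $k\geq4$.

\end{document}
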